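\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title[The Erd\H os--Tur\'an problem of every order]{The Erd\H os--Tur\'an problem of every order\\ in infinite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $h\ge2$ and every infinite abelian group $G$ we determine the least possible bound on the representation function of a basis of order $h$. It is $1$, $2$, or infinite. For $h=2$ this corrects a theorem of Konyagin and Lev, which misses a family of exceptions of exponent $4$. We also determine exactly when every function with fewer than $|G|$ zeros is a representation function of order $h$. This happens if and only if $G$ has a perfect basis of order $h$, except when $h=2$ and $G$ has exponent $3$. Finally, we solve the corresponding problem for sums of distinct elements, and we answer a question of Konyagin and Lev for all infinite abelian groups, with the best constant.
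\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an infinite abelian group, $\kappa=|G|$, and $h\ge2$ is an integer. We assume the axiom of choice. A set is \emph{small} if its cardinality is less than $\kappa$. We write $nG=\{ng:g\in G\}$ and $G[n]=\{g\in G:ng=0\}$.

For $A\subseteq G$, let $r_A(g)$ be the number of $h$-element multisets from $A$ with sum $g$. Let $\hat r_A(g)$ be the number of $h$-element subsets of $A$ with sum $g$. The set $A$ is a \emph{basis of order $h$} if $r_A\ge1$ everywhere, and a \emph{perfect basis} if $r_A\equiv1$.

A function $f$ from $G$ to the cardinals $\le\kappa$ is \emph{admissible} if $f^{-1}(0)$ is small. For countable $G$ these are the functions $G\to\N_0\cup\{\infty\}$ with finitely many zeros. We call $G$ \emph{$h$-universal} if every admissible function equals $r_A$ for some $A\subseteq G$.

\subsection*{Previous results}
Erd\H os and Tur\'an \cite{ET} conjectured that a basis of order $2$ of $\N_0$ cannot have a bounded representation function. Groups behave differently. Nathanson constructed perfect bases of $\Z$ \cite{N1} and proved that $\Z$ is $h$-universal for every $h$ \cite{N3}. Haddad and Helou \cite{HH} constructed bases with bounded representation functions in groups derived from fields.

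For general groups, the best results we know of concern $h=2$.
\begin{itemize}
\item By Nathanson \cite{N2}, a countable group $G$ is $2$-universal if $12G$ is infinite, and every admissible function on it has the form $\hat r_A$ if $2G$ is infinite. He credits an earlier special case to Pu\v s \cite{P}. In \cite[Section 5, Problem 6]{N3} he asks for the representation functions of order $h$ in an arbitrary countably infinite abelian group.
\item Konyagin and Lev \cite[Theorem 1]{KL} state that a group with $|2G|=|G|$ has a perfect basis of order $2$, unless it is the direct sum of a group of exponent $3$ and $\Z/2\Z$ (equivalently, $|3G|=2$). In that case they show that the best bound on $r_A$ is $2$.
\item Konyagin and Lev also raise the question whether there is an absolute constant $K$ such that every abelian group has a basis of order $2$ with $\hat r_A\le K$. Among infinite groups with $|2G|<|G|$ they treat those of exponent $2$, where they obtain $\hat r_A\le18$ (that is, $36$ ordered representations).
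\end{itemize}

\subsection*{New results}

\begin{theorem}\label{main}
Let $G$ be an infinite abelian group and let $h\ge2$.
\begin{enumerate}
\item[(1)] If $|kG|<|G|$ for some $2\le k\le h$, then for every basis $A$ of order $h$ the function $r_A$ takes an infinite value.
\end{enumerate}
Suppose instead that $|kG|=|G|$ for all $2\le k\le h$.
\begin{enumerate}
\item[(2)] Every admissible $f$ for which $\{g:f(g)\le1\}$ is small has the form $r_A$. In particular, there is a basis of order $h$ with $r_A\equiv2$.
\item[(3)] There is no perfect basis of order $h$ in the following two cases:
\begin{enumerate}
\item[(E1)] $h$ is even and $|(h+1)G|=2$;
\item[(E2)] $h=2$, $4G=0$ and $G[2]\ne2G$.
\end{enumerate}
\item[(4)] If $h=2$ and $3G=0$, then $G$ has a perfect basis but is not $2$-universal.
\item[(5)] Outside the cases in \textup{(3)} and \textup{(4)}, the group $G$ is $h$-universal. In particular, it has a perfect basis of order $h$.
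\end{enumerate}
\end{theorem}

Thus the theorem classifies both the groups with a perfect basis and the universal groups, for every order and every infinite cardinality. For $h\ge3$, if the constant function $1$ is a representation function, then so is every admissible function.

Case (E2) shows that Theorem 1 of \cite{KL}, as stated in arXiv:0901.1649, needs a correction. The group
\[
 G=\Z/2\Z\oplus\bigoplus_{i=1}^\infty\Z/4\Z
\]
satisfies the hypotheses of its part (i) but has no perfect basis of order $2$. The recursion in \cite{KL} adjoins two elements $s,t$ at a time, and its conditions (a)--(e) do not exclude the coincidence $2s=2t$. By Theorem~\ref{main}, the groups in (E2) are the only counterexamples.

For sums of distinct elements we prove the following.

\begin{theorem}\label{restricted}
Let $G$ be an infinite abelian group and let $h\ge2$.
\begin{enumerate}
\item[(1)] Every admissible function has the form $\hat r_A$ if and only if $|2G|=|G|$.
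\item[(2)] In all cases, $G$ has a basis $A$ of order $h$ with $\hat r_A\le2$.
\item[(3)] For $h=2$, there is a basis with $\hat r_A\le1$ if and only if $2G$ is trivial or infinite.
\end{enumerate}
\end{theorem}

So for infinite groups the question of Konyagin and Lev has a positive answer, and the best constant is $K=2$. We do not treat finite groups, and we do not describe all representation functions of the non-universal groups.

\subsection*{Method}
We add representations one at a time. As in \cite{N3}, we keep sums of $h-1$ elements distinct. The transfinite recursion, and the device of keeping elements in distinct cosets of a small subgroup, follow \cite{KL}.

Two further ingredients give the classification. The first is a complete list of the coincidences created by a generic representation (Section~\ref{s:generic}). The second is needed when $|(h+1)G|\le2$, where some of these coincidences cannot be avoided. We prove a Ramsey-type statement (Section~\ref{s:ramsey}) that lets us place them at points where $f\ge2$.

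\section{The obstructions}

Finite unions and finite sums of small sets are small. In particular, every basis has cardinality $\kappa$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)}]
The map $a\mapsto ka$ sends the basis $A$ into a small set, so it has an infinite fibre. Fix $a_0\in A$. As $a$ runs over this fibre, the expressions $ka+(h-k)a_0$ are infinitely many representations of one element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)}]
Suppose that $A$ is a perfect basis.

In case (E1), write $(h+1)G=\{0,e\}$. After translating $A$ we may assume $0\in A$. Write $e=a_1+\dots+a_h$ with $a_i\in A$. Since $h+1$ is odd, we have $\sum_i(h+1)a_i=e$. So, after reordering, $(h+1)a_1=e$. Then $a_1\ne0$ and
\[
 ha_1=e-a_1=a_2+\dots+a_h+0.
\]
These are two different representations of one element.

In case (E2) we have $2G\subsetneq G[2]$. Take $g\in G[2]\setminus2G$ and write $g=s+t$ with $s,t\in A$. Then $s\ne t$, and $2s=-2t=2t$. Again one element has two representations.
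\end{proof}

\begin{proof}[Proof that $G$ is not $2$-universal if $3G=0$]
Choose a linear basis of $G$ over $\Z/3\Z$, indexed by the ordinals below $\kappa$. Let $P$ be the set of nonzero elements whose last nonzero coordinate equals $1$. Then $G$ is the disjoint union of $P$, $-P$ and $\{0\}$.

For fixed $g$, all $x$ outside a small set have their last nonzero coordinate beyond the support of $g$. For such $x$, one of $x$ and $g-x$ lies in $P$ and the other in $-P$. Hence an element with $\kappa$ representations has one with a summand in $P$ and a summand in $-P$.

Let $f=\kappa$ on $-P$ and $f=1$ elsewhere, and suppose $r_A=f$. By the last paragraph there is $t\in A\cap P$. Since $f(-t)=\kappa$, there are also $x\in A\cap P$ and $y\in A\cap(-P)$ with $x+y=-t$. Then $x+t=-y=y+y$ gives two representations of $-y\in P$, a contradiction.
\end{proof}

\section{Generic representations}\label{s:generic}

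The integers $n$ for which $nG$ is small form an ideal $m\Z$, where $m\ge0$ and $m\ne1$. We keep this meaning of $m$ from now on. The hypothesis of Theorem~\ref{main}(2)--(5) is equivalent to
\begin{equation}\label{hyp}
 m=0\quad\text{or}\quad m>h.
\end{equation}

Call $c\in\Z^h$ \emph{balanced} if its coordinates are all congruent modulo $m$ (equal, if $m=0$). For $s\in G^h$ put $c\cdot s=\sum_i c_is_i$. Given $X\subseteq G$, call $s$ \emph{$X$-generic} if
\[
 c\cdot s\notin X\quad\text{for every unbalanced }c\in\{-h,\dots,h\}^h.
\]
Let $e_1,\dots,e_h$ be the standard basis of $\Z^h$, and let $\one=e_1+\dots+e_h$. For $p\in\N_0^h$ put $|p|=\sum_i p_i$.

The first lemma is a cardinal version of Neumann's covering lemma \cite{Ne}; compare \cite[Lemma 2]{KL}.

\begin{lemma}\label{cover}
Let $\Gamma$ be an abelian group, and let $\varphi_1,\dots,\varphi_k:\Gamma\to G$ be homomorphisms whose images have cardinality $\kappa$. If $X_1,\dots,X_k\subseteq G$ are small, then some $\gamma\in\Gamma$ satisfies $\varphi_j(\gamma)\notin X_j$ for all $j$.
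\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Suppose that the sets $\varphi_j^{-1}(X_j)$ cover $\Gamma$. Choose $y$ with $\varphi_k(y)\notin X_k$, and a small set $Y$ with $\varphi_k^{-1}(X_k)=Y+\ker\varphi_k$. The coset $y+\ker\varphi_k$ is covered by the first $k-1$ sets. Hence $\Gamma$ is covered by the sets
\[
 \varphi_j^{-1}\bigl(X_j\cup(X_j+\varphi_j(Y-y))\bigr),\qquad j<k,
\]
contrary to the induction hypothesis.
\end{proof}

\begin{lemma}\label{exist}
Let $X$ be small, let $g\in G$, and let $u_1,\dots,u_h\in mG$ have sum $mg$. Then there is an $X$-generic tuple $s$ with sum $g$ and with $ms_i=u_i$ for all $i$. In particular, $X$-generic tuples with sum $g$ exist.
\end{lemma}

\begin{proof}
Choose $a_i$ with $ma_i=u_i$ for $i<h$, and put $a_h=g-\sum_{i<h}a_i$. Then $ma_h=u_h$. The subgroup $U=G[m]$ has index $|mG|<\kappa$. Hence $|nU|=\kappa$ whenever $n\notin m\Z$.

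Let $\Gamma=\{v\in U^h:\sum_i v_i=0\}$. The image of $\Gamma$ under $v\mapsto c\cdot v$ contains $(c_i-c_j)U$ for all $i,j$. It therefore has cardinality $\kappa$ if $c$ is unbalanced. Lemma~\ref{cover} gives $v\in\Gamma$ with $c\cdot v\notin X-c\cdot a$ for all unbalanced $c\in\{-h,\dots,h\}^h$. Take $s=a+v$.
\end{proof}

In the rest of this section we assume \eqref{hyp}.

\begin{lemma}\label{pairs}
Let $p\ne q$ be vectors in $\N_0^h$ with $|p|,|q|\le h$, and suppose that $p-q$ is balanced. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\{p,q\}=\{\one,0\}$;
\item[(b)] $m=h+1$ and $\{p,q\}=\{he_i,\one-e_i\}$ for some $i$;
\item[(c)] $(h,m)=(2,4)$ and $\{p,q\}=\{2e_1,2e_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=p-q$. If all coordinates of $c$ are equal, then $c=\pm\one$ and (a) holds.

Otherwise $m>h$. The coordinates of $c$ lie in $[-h,h]$ and are congruent modulo $m$. So they take exactly two values $a$ and $-b$, where $a,b\ge1$ and $a+b=m$. If $a$ occurs $j$ times, then
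\[
 ja\le|p|\le h,\qquad (h-j)b\le|q|\le h.
\]
If $2\le j\le h-2$, this gives $m\le h$, which is false. Interchanging $p$ and $q$ if necessary, we may thus assume $j=1$.

If $h\ge3$, then $b=1$, so $a=h$ and $m=h+1$, which gives (b). If $h=2$, then $(a,b)$ is $(2,1)$, $(1,2)$ or $(2,2)$. The first two give (b), and the last gives (c).
\end{proof}

For given $h$ and $m$, the pairs listed in Lemma~\ref{pairs} are pairwise disjoint, and each contains a vector with coordinate sum $h$.

Call a set $A\subseteq G$ \emph{good} if it is small, its elements are distinct modulo $mG$, and for each $j<h$ distinct $j$-element multisets from $A$ have distinct sums. Let $\Sigma(A)$ be the set of sums of at most $h$ elements of $A$, with repetitions allowed and including the empty sum $0$. For small sets $A,Z$ and $g\in G$, define the small set
\begin{equation}\label{X}
 X(A,g,Z)=\bigl(\Sigma(A)\cup Z\cup\{g\}\bigr)-\Sigma(A)+mG.
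\end{equation}
When $A$ is enlarged, a representation is \emph{new} if it uses an element outside $A$.

\begin{lemma}\label{step}
Let $A$ be good, let $Z$ be small, and let $s$ be an $X(A,g,Z)$-generic tuple with sum $g$. Then $A'=A\cup\{s_1,\dots,s_h\}$ is good, and $g$ has exactly one new representation. Every $x\ne g$ with a new representation satisfies
\[
 x\notin Z,\qquad r_A(x)=0,\qquad r_{A'}(x)\le2.
\]
For such $x$, the equality $r_{A'}(x)=2$ is possible only in the following situations:
\begin{enumerate}
\item[(B)] $m=h+1$, and for some $i$ we have $x=hs_i$ and $ms_i-g\in A$;
\item[(C)] $(h,m)=(2,4)$ and $x=2s_1=2s_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $e_i$ and $e_i-e_j$ $(i\ne j)$ are unbalanced. So, modulo $mG$, the $s_i$ are distinct from each other and from the elements of $A$.

A multiset from $A'$ can therefore be written uniquely as a pair $(p,T)$. Here $p\in\N_0^h$ records the multiplicities of the $s_i$, and $T$ is a multiset from $A$. Its sum is $p\cdot s+\sigma(T)$, where $\sigma(T)$ denotes the sum of $T$.

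Suppose that distinct multisets $(p,T)$ and $(q,T')$ of the same size $j\le h$ have the same sum. Then $(p-q)\cdot s\in\Sigma(A)-\Sigma(A)$, so $p-q$ is balanced. If $p=q$, then $T\ne T'$ and $\sigma(T)=\sigma(T')$. As $A$ is good, this forces $j=h$ and $p=q=0$. If $p\ne q$, then $\{p,q\}$ is listed in Lemma~\ref{pairs}, and again $j=h$. Thus $A'$ is good.

The vector $p=\one$ gives one new representation, and its sum is $g$. Every other new representation has $p\notin\{0,\one\}$. Such a $p$ is unbalanced, by Lemma~\ref{pairs} with $q=0$. So the sum $x$ of this representation lies outside $\Sigma(A)\cup Z\cup\{g\}$.

By the above, any two representations of such an $x$ give a pair $\{p,q\}$ of type (b) or (c). These pairs are disjoint, so $r_{A'}(x)\le2$. Type (b) means that $x=hs_i=g-s_i+t$ with $t\in A$, which gives (B). Type (c) gives (C).
\end{proof}

\begin{lemma}\label{recursion}
Let $f$ be admissible and let $C\subseteq G$. Suppose that whenever $A\subseteq C$ is good, $r_A\le f$ and $r_A(g)<f(g)$, one can add finitely many elements of $C$ to $A$ to obtain a good set $A'$ with the following property:
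\begin{enumerate}
\item[$(*)$] $g$ has exactly one new representation, and every $x\ne g$ with a new representation satisfies $r_A(x)=0$ and $r_{A'}(x)\le f(x)$.
\end{enumerate}
Then $f=r_A$ for some $A\subseteq C$.
\end{lemma}

\begin{proof}
Let $(g_\alpha)_{\alpha<\kappa}$ list each element of $G$ exactly $\kappa$ times. We construct an increasing chain $(A_\alpha)_{\alpha\le\kappa}$ with $r_{A_\alpha}\le f$, starting from $A_0=\varnothing$. If $r_{A_\alpha}(g_\alpha)<f(g_\alpha)$, obtain $A_{\alpha+1}$ from the hypothesis. Otherwise put $A_{\alpha+1}=A_\alpha$. At limit ordinals take unions. Each step adds finitely many elements, so $A_\alpha$ is small for $\alpha<\kappa$. The other conditions for being good pass to unions of chains.

We check that $r_{A_\alpha}(x)\le f(x)$ persists at limits. If equality holds at some stage, then by $(*)$ the element $x$ never gains another representation. Otherwise its set of representations is the union of a well-ordered increasing chain of sets of cardinality less than $f(x)$. Such a union has cardinality at most $f(x)$.

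Finally, suppose $r_{A_\kappa}(g)<f(g)$. Then $g$ gained a representation at each of the $\kappa$ stages with $g_\alpha=g$. This contradicts $f(g)\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)}]
Take $Z=\{x:f(x)\le1\}$. Lemmas~\ref{exist} and~\ref{step} verify the hypothesis of Lemma~\ref{recursion} with $C=G$.
\end{proof}

\section{Monochromatic generic representations}\label{s:ramsey}

Say that $D\subseteq G$ is \emph{rich at $g$} if, for every small set $X$, there is an $X$-generic tuple in $D^h$ with sum $g$. In that case $a+D$ is rich at $ha+g$ for every $a\in G$. Indeed, adding $a$ to every entry of $s$ changes each of the finitely many values $c\cdot s$ by a constant.

\begin{proposition}\label{ramsey}
Suppose that $h\ge3$ and $m=h+1$, and put $U=G[m]$. For every colouring $b:U\to\{\pm1\}$ there is a subgroup $U'\le U$ of index at most $2$ with the following property. Each coset $W$ of $U'$ in $U$ contains a monochromatic set that is rich at every element of $W$.
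\end{proposition}

\begin{proof}
\emph{Step 1: finite subgroups in which most tuples are generic.}
Let $\lambda=(F,X)$, where $F\subseteq U$ is finite and $X\subseteq G$ is small. We claim that there is a finite subgroup $V_\lambda\le U$ containing $F$ such that, for each $g\in F$, a uniformly random tuple $s\in V_\lambda^h$ with sum $g$ satisfies
\begin{equation}\label{rare}
 \Pr(s\text{ is not $X$-generic})<8^{-h}.
\end{equation}

The subgroup $M$ generated by $F\cup(X\cap U)$ is small, since $mU=0$. Choose $N$ with $(2h+1)^h2^{-N}<8^{-h}$. We have $|kU|=\kappa$ for $1\le k<m$. So by Lemma~\ref{cover} we can choose $v_1,\dots,v_N\in U$ successively with
\[
 kv_j\notin M+\langle v_1,\dots,v_{j-1}\rangle\qquad(1\le k<m).
\]
They generate a copy of $(\Z/m\Z)^N$ that meets $M$ trivially. Put $V_\lambda=\langle F\rangle\oplus\langle v_1,\dots,v_N\rangle$.

Let $y_j\in(\Z/m\Z)^h$ be the vector of $v_j$-coordinates of $s_1,\dots,s_h$. The vectors $y_1,\dots,y_N$ are independent and uniformly distributed on the group of vectors with sum $0$. For unbalanced $c$, the map $y\mapsto c\cdot y$ is a nonzero homomorphism on this group. If $c\cdot s\in X$, then $c\cdot s\in M$, so $c\cdot y_j=0$ for all $j$. This has probability at most $2^{-N}$. Summing over $c$ gives \eqref{rare}.

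\smallskip
\emph{Step 2: the colouring is close to a character.}
If one colour class is rich at every element of $U$, take $U'=U$. Otherwise there are $g_{1},g_{-1}\in U$ and a small set $X_0$ such that, for $\eta=\pm1$, no $X_0$-generic tuple with all entries of colour $\eta$ has sum $g_\eta$. From now on we consider only pairs $\lambda=(F,X)$ with $g_{1},g_{-1}\in F$ and $X_0\subseteq X$. They form a directed set under inclusion.

Put $\varepsilon=1/(4h)$. Fix $\lambda$, and let $D\subseteq V_\lambda$ be a colour class of density $\alpha\ge1/2$. For characters $\psi$ of $V_\lambda$ put
\[
 \widehat D(\psi)=\frac1{|V_\lambda|}\sum_{x\in D}\overline{\psi(x)},
 \qquad \beta=\max_{\psi\ne1}|\widehat D(\psi)|.
\]
By Parseval's identity,
\begin{equation}\label{parseval}
 \sum_{\psi\ne1}|\widehat D(\psi)|^2=\alpha(1-\alpha)\le\tfrac14.
\end{equation}
Hence a random tuple with sum $g$ lies in $D^h$ with probability
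\[
 \sum_\psi\widehat D(\psi)^h\psi(g)\ \ge\ 2^{-h}-\tfrac14\beta^{h-2}
 \ =\ 2^{-h}\bigl(1-(2\beta)^{h-2}\bigr).
\]
If $2\beta\le1-\varepsilon$, then this is at least $2^{-h}\varepsilon>8^{-h}$, because $h\ge3$. Together with \eqref{rare}, this contradicts the choice of $g_{\pm1}$.

Thus $2\beta>1-\varepsilon$. Let $\chi_\lambda\ne1$ attain the maximum $\beta$. This character is real, since otherwise it and its conjugate would contribute $2\beta^2>1/4$ to \eqref{parseval}. The mean of $b\chi_\lambda$ on $V_\lambda$ is $\pm2\beta$. So there is a sign $\theta_\lambda$ such that
\begin{equation}\label{close}
 |\{x\in V_\lambda:b(x)\ne\theta_\lambda\chi_\lambda(x)\}|<\tfrac\varepsilon2|V_\lambda|.
\end{equation}
Also, $m$ is even because $V_\lambda$ has a character of order $2$. Hence $h$ is odd.

\smallskip
\emph{Step 3: passing to a limit.}
Extend each $\chi_\lambda$ arbitrarily to a function $U\to\{\pm1\}$. The net $(\theta_\lambda,\chi_\lambda)$ has a cluster point $(\theta,\chi)$ in the compact space $\{\pm1\}\times\{\pm1\}^U$. Every finite subset of $U$ lies in $V_\lambda$ for all sufficiently large $\lambda$, so $\chi$ is a homomorphism, possibly trivial. Put $U'=\ker\chi$.

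Let $W$ be a coset of $U'$, and let $\eta$ be the value of $\chi$ on $W$. We show that the set of elements of $W$ of colour $\theta\eta$ is rich at each $g\in W$. Given a small set $X_1$, choose $\lambda=(F,X)$ with
\[
 g\in F,\qquad X_1\subseteq X,\qquad \theta_\lambda=\theta,\qquad \chi_\lambda(g)=\eta.
\]
Let $V'=\{x\in V_\lambda:\chi(x)=\chi_\lambda(x)=1\}$ and $P=g+V'\subseteq W$. The subgroup $V'$ has index at most $4$ in $V_\lambda$ and contains $2V_\lambda$.

Since $h$ is odd, if $s_1,\dots,s_{h-1}\in P$ then $g-s_1-\dots-s_{h-1}\in P$. So a random tuple in $V_\lambda^h$ with sum $g$ lies in $P^h$ with probability at least $4^{1-h}$. Conditional on this event, each entry is uniformly distributed on $P$. By \eqref{close}, the proportion of elements of $P$ whose colour is not $\theta\eta$ is less than $2\varepsilon$. Therefore all entries lie in $W$ and have colour $\theta\eta$ with probability at least
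\[
 4^{1-h}(1-2h\varepsilon)=2\cdot4^{-h}>8^{-h}.
\]
By \eqref{rare}, one of these tuples is $X$-generic, and hence $X_1$-generic.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

It remains to prove part (5) and the existence of a perfect basis in part (4). Assume \eqref{hyp}, and assume that neither (E1) nor (E2) holds. Let $f$ be admissible and put $Z=f^{-1}(0)$.

We verify the hypothesis of Lemma~\ref{recursion}, with $C=G$ unless stated otherwise. So let $A\subseteq C$ be good, with $r_A\le f$ and $r_A(g)<f(g)$. In this section \emph{generic} means $X(A,g,Z)$-generic. By Lemma~\ref{step}, adjoining a generic tuple with sum $g$ gives $(*)$, provided that every $x$ as in (B) or (C) has $f(x)\ge2$.

\subsection*{Case 1: $m\ne h+1$ and $(h,m)\ne(2,4)$}
Neither (B) nor (C) can occur, so any generic tuple with sum $g$ will do.

\subsection*{Case 2: $(h,m)=(2,4)$}
Only (C) can occur, and it requires $4s_1=2g$. If $4G\ne0$ or $2g\ne0$, there is $u_1\in4G$ with $u_1\ne2g$. Lemma~\ref{exist} gives a generic tuple with sum $g$ and $4s_1=u_1$, and then (C) does not occur.

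Now let $4G=0$ and $2g=0$. Since (E2) fails, $g\in G[2]=2G$. The equation $2s=g$ has $|G[2]|=|2G|=\kappa$ solutions. Choose one outside $X(A,g,Z)$ and put $A'=A\cup\{s\}$. This set is good. The new representations are $s+s=g$ and $s+t$ for $t\in A$. The sums $s+t$ are distinct and lie outside $\Sigma(A)\cup Z\cup\{g\}$. Thus $(*)$ holds.

\subsection*{Case 3: $m=h+1$ and $|mG|\ge3$}
Put $H=mG$ and $H'=H\setminus(g+A)$. As $A$ is good, $|H\setminus H'|\le1$. For each $y\in H$, at most two elements $u\in H$ have $u\notin H'$ or $y-u\notin H'$. Hence $H'+H'=H$, and there are $u_1,\dots,u_h\in H'$ with sum $mg$. Lemma~\ref{exist} gives a generic tuple with sum $g$ and $ms_i=u_i\notin g+A$ for all $i$. So (B) does not occur.

\subsection*{Case 4: $m=h+1$ and $|mG|\le2$}
Since (E1) fails, either $mG=0$ or $h$ is odd. In both cases $(h-1)mG=0$. Consequently $h^2x=x$ and $mhx=mx$ for all $x\in G$. Put $U=G[m]$ and $t=hg$. Then
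\begin{equation}\label{critical}
 g=ht,\qquad\text{and}\qquad mz-g=mg-g=t\quad\text{for all }z\in t+U.
\end{equation}
So for a generic tuple with sum $g$ and entries in $t+U$, situation (B) can occur only if $t\in A$. If $t\in A$, then $g=ht$ already has a representation, and therefore $f(g)\ge2$.

Such tuples exist by Lemma~\ref{exist} with $u_i=mt$ for all $i$. If $f\equiv1$, then (B) never occurs for them, and we obtain a perfect basis. This completes the proof of part (4), whose existence statement is also proved in \cite{KL}.

Now let $h\ge3$ and let $f$ be arbitrary. We define $C$ in terms of $f$ alone. Colour $x\in G$ red if $f(hx)\ge2$, and blue otherwise. For each of the at most two cosets $a+U$, apply Proposition~\ref{ramsey} to the colouring of $U$ that gives $x$ the colour of $a+x$.

Let $W'$ be a coset in $U$ of the resulting subgroup, and put $W=a+W'$. After translating, we obtain a monochromatic set $C_W\subseteq W$ that is rich at every element of $ha+W'$. For $x\in W'$ we have $hx=-x\in W'$, since the subgroup has index at most $2$. Hence $C_W$ is rich at $hw$ for every $w\in W$. The sets $W$ partition $G$. Let $C$ be the union of the sets $C_W$.

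Given $A\subseteq C$ and $g$ as above, let $W$ be the part containing $t=hg$. Since $g=ht$, there is a generic tuple $s$ with sum $g$ and entries in $C_W\subseteq t+U$.

If $t\notin A$, then (B) does not occur, by \eqref{critical}. If $t\in A$, then $f(ht)=f(g)\ge2$, so $t$ is red. Moreover $t\in C\cap W=C_W$, so all of $C_W$ is red. Thus $f(hs_i)\ge2$ for every $i$. In both cases $(*)$ holds.

This completes the proof of Theorem~\ref{main}. \qed

\section{Sums of distinct elements}

We now prove Theorem~\ref{restricted}. We no longer assume \eqref{hyp}, which was not used in Lemmas~\ref{cover} and~\ref{exist}. Note that $2G$ is small if and only if $m=2$.

Call $A$ \emph{separated} if it is small and, for each $j<h$, distinct $j$-element subsets of $A$ have distinct sums. Let $A$ be separated, and let $s$ be an $X(A,g,Z)$-generic tuple with sum $g$. Then $s_i\notin A+mG$ for all $i$. The $s_i$ are distinct unless $h=m=2$, because otherwise $e_i-e_j$ is unbalanced for $i\ne j$. If $h=m=2$, they are distinct provided that $g\notin2G$.

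Assume that the $s_i$ are distinct, and put $A'=A\cup\{s_1,\dots,s_h\}$. Write subsets of $A'$ as $(p,T)$ with $p\in\{0,1\}^h$ and $T\subseteq A$. As in Lemma~\ref{step}, genericity gives two facts.
\begin{enumerate}
\item[(R1)] The new $h$-subset $(\one,\varnothing)$ has sum $g$. Every other new $h$-subset has $p$ unbalanced, so its sum lies outside $(\Sigma(A)\cup Z\cup\{g\})+mG$.
\item[(R2)] Suppose that distinct subsets $(p,T)$ and $(q,T')$ of the same size $j\le h$ have the same sum. Then $p-q\in\{-1,0,1\}^h$ is balanced. So either $j=h$ and $p,q\in\{0,\one\}$, or $m=2$ and $q=\one-p$.
\end{enumerate}
In (R2) we used that $p=q$ forces $|T|=h$, since $A$ is separated.

\begin{proof}[Proof of Theorem \ref{restricted}\textup{(1)}]
Let $m\ne2$, let $f$ be admissible, and put $Z=f^{-1}(0)$. By (R1) and (R2), the set $A'$ is separated and $(*)$ holds with $\hat r$ in place of $r$. The proof of Lemma~\ref{recursion} applies verbatim to separated sets and $\hat r$. It gives a set $A$ with $\hat r_A=f$.

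Conversely, let $2G$ be small. Suppose that $\hat r_A(0)=\kappa$ and $\hat r_A(x)=1$ for all $x\ne0$. Distinct $h$-subsets of $A$ with sum $0$ must be disjoint. Otherwise, replacing a common element by an element of $A$ outside both subsets would give two representations of a nonzero element.

Since there are $\kappa$ such subsets, two of them contain elements $s$ and $t$ respectively with $2s=2t$. Exchanging $s$ and $t$ gives two $h$-subsets with the same sum $t-s=s-t\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}\textup{(2)}]
By part (1) we may assume $m=2$. Put $H=2G$. Then $H$ is small and $|G[2]|=\kappa$.

For $u\in H$, choose $a_u$ recursively with $2a_u=u$ and $a_u\notin\Sigma(B)-\Sigma(B)+H$, where $B$ is the set of elements chosen earlier. Put $A_0=\{a_u:u\in H\}$. Distinct subsets of $A_0$ of size at most $h$ have distinct sums modulo $H$, as one sees from the last element of their symmetric difference. In particular, $A_0$ is separated and $\hat r_{A_0}\le1$.

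Well-order $G$ coset by coset, listing the cosets of $H$ in order type $\kappa$ and each coset in order type $|H|$. All proper initial segments are small. Starting from $A_0$, treat the elements $g$ in this order, taking unions at limits. If $g$ is not a sum of $h$ elements of the current set $A$, with repetitions allowed, adjoin an $X(A,g,\varnothing)$-generic tuple $s$ with sum $g$. When $h=2$, such a $g$ lies outside $H$, so the $s_i$ are always distinct.

We claim that the enlarged set is separated. If it is not, then by (R2) two subsets $(p,T)$ and $(\one-p,T')$ of the same size $j<h$ have the same sum. Then $|T|+|T'|=2j-h$ and
\[
 g=2p\cdot s+\sigma(T)-\sigma(T')=\sigma(T)+\sigma(T')+u
\]
for some $u\in H$. But $u=2a_u+2(h-j-1)a_0$ is a sum of $2(h-j)$ elements of $A_0$. So $g$ is a sum of $h$ elements of $A$, a contradiction.

By (R1), the element $g$ receives its first representation, and all other new $h$-subsets have sums that were not represented before. By (R2), each of these sums occurs at most twice. Hence $\hat r_A\le2$ at every stage, and the final union is the required basis.
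\end{proof}

\begin{proof}[Proof of Theorem \ref{restricted}\textup{(3)}]
Let $h=2$ and $H=2G$.

\emph{Sufficiency.} Suppose that $H$ is trivial or infinite. (The countable case with $H=0$ is noted in \cite{N2}.) By part (1) we may assume that $H$ is small. We refine the preceding construction.

The elements of $A$ remain distinct modulo $H$, because $s_i\notin A+H$ and $s_1-s_2\in g+H\ne H$. Call a two-element subset of $A$ a \emph{pair}. The pairs in $A_0$ have sums in distinct cosets of $H$. By (R1), the sums $s_i+t$ with $t\in A$ created at any step fall into cosets that contained no sum of a pair before. At most two of them fall into each coset.

Consider the moment when a tuple is to be adjoined for $g$. The number of pairs with sum in $g+H$ is at most $2$ plus the number of earlier elements of $g+H$. If $H$ is infinite, this is less than $|H|$. If $H=0$, there is no such pair, since $g$ is not yet represented.

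A repeated sum can arise at this step only from $s_1+t=s_2+t'$ with distinct $t,t'\in A$. This gives $2s_1=g+t'-t$ and $t+t'\in g+H$. So fewer than $|H|$ values of $2s_1$ are forbidden. Lemma~\ref{exist} lets us prescribe another value. Thus $\hat r_A\le1$ throughout.

\emph{Necessity.} Suppose that $1<|H|<\infty$ and that $A$ is a basis with $\hat r_A\le1$. Let $E$ be the union of all pairs with sum in $H$. This set is finite.

Let $d\notin H$ satisfy $2d\ne0$, and put $Q=d+H$. Each of the $|H|$ elements of $Q$ is the sum of a pair $\{a,b\}$, and then $\pm(a-b)\in Q$. The set $Q=-Q$ splits into fewer than $|H|$ classes $\{x,-x\}$. So there are two different pairs with $a-b=a'-b'\in Q$.

Then $a+b'=a'+b$, where $a\ne a'$ and $a\ne b$. As $\hat r_A\le1$, we have $a=b'$ or $a'=b$. These cannot both hold, since the pairs differ. In the first case $b\in E$, and in the second $a\in E$. Either way $Q$ meets $A-E$, so $d\in A-E+H$.

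Thus finitely many translates of $A$ cover $G\setminus G[2]$. Since $G[2]\ne G$, a translate of $G\setminus G[2]$ contains $G[2]$. So $G$ is covered by $k$ translates of $A$, for some finite $k$. Colour each element of $G$ by a translate that contains it.

Choose $Y_1,Y_2\subseteq G$ with $|Y_1|=k+1$ and $|Y_2|=k^{k+1}+1$, such that all sums $x+y$ with $x\in Y_1$ and $y\in Y_2$ are distinct. By the pigeonhole principle, there are $y\ne y'$ in $Y_2$ such that $x+y$ and $x+y'$ have the same colour for all $x\in Y_1$. There are also $x\ne x'$ in $Y_1$ such that $x+y$ and $x'+y$ have the same colour. The identity
\[
 (x+y)+(x'+y')=(x+y')+(x'+y)
\]
then involves four distinct elements of one translate of $A$. This contradicts $\hat r_A\le1$.
\end{proof}

\end{document}
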